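\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prio}{\mathbb{P}}
\newcommand{\Parity}{\mathit{Parity}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\pz}{Player~0}
\newcommand{\po}{Player~1}
\newcommand{\Compose}{\textsc{LiftAndCompose}}

\begin{document}
\title{Complete Composition of Strategy Templates in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complete Composition of Strategy Templates}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
A strategy template describes many winning strategies of a parity game by local conditions on edges, and templates for several objectives are composed by conjunction. The known composition algorithm is incomplete: it can fail on games that a single template solves. We determine the cost of repairing this. We give each parity objective a \emph{universal} template, and we compose $k$ of them by deleting conflicts. On a graph with $m$ edges and priorities at most $d$, this takes time $m\cdot s^{O(k\log d)}$, and it succeeds whenever some template or finite-memory strategy with $s$ states wins. For fixed $k$, generalized parity games can therefore be synthesized in time quasi-polynomial in the size of the game and of the smallest controller, although they are coNP-complete for $k=2$. The guarantee survives newly arriving objectives and permanent actuator faults at no extra asymptotic cost. We then show that quasi-polynomial time is necessary. If Learning With Errors needs exponential time, then games with two parity objectives cannot be solved in time $n^{o(\log n/(\log\log n)^3)}$, even when the winner is promised to have a positional strategy. Under this assumption, the recent polynomial-time algorithms for one parity objective have no analogue for two.
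\end{abstract}

\section{Introduction}

Correct-by-construction controllers for cyber-physical systems are often obtained as winning strategies in games on finite graphs. The specification usually comes in pieces, further requirements arrive late, and actuators fail. One would like to treat each requirement once, keep the result in a form that leaves many options open, and combine these results when needed.

Anand, Nayak and Schmuck~\cite{ANS23} proposed \emph{strategy templates} for this purpose. A template forbids some edges, allows others only finitely often, and asks that certain groups of edges be used regularly. Their algorithm computes one template per parity objective and takes the conjunction. If the conjunction has no local conflict, a winning strategy can be read off at once. Otherwise the algorithm gives up the conflicting vertices and tries again. It found the full winning region in their experiments, but they also show that it can return nothing on a game that is won by a positional strategy.

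This leaves the question of what an efficient composition method can guarantee. Conjunctions of two parity objectives are coNP-complete~\cite{CHP07}, so we cannot expect to solve all games. That result, however, says nothing about the games for which templates are intended, namely those that \emph{have} a winning template or another small controller. Can all of these be solved efficiently?

We answer this question for every fixed number $k$ of objectives. Let $n$ be the number of vertices, $m$ the number of edges and $d$ a bound on the priorities.
\begin{itemize}
\item \emph{Quasi-polynomial time suffices} (Theorem~\ref{thm:main}). For a size bound $s$, we compute a conflict-free winning template on a labelled copy of the game in time $m\cdot s^{O(k\log d)}$. It allows every behaviour of every winning controller with at most $s$ states. With $s=n$, it covers every vertex from which any conflict-free template wins.
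\item \emph{Quasi-polynomial time is necessary} (Theorem~\ref{thm:lower}). Suppose that Learning With Errors (LWE) in dimension $\lambda$ has no algorithm with running time $2^{o(\lambda)}$. Then for $k=2$ no algorithm with running time $n^{o(\log n/(\log\log n)^3)}$ distinguishes the games that \pz{} wins positionally from those that \po{} wins. The bound applies to all algorithms, whether or not they use templates.
\end{itemize}
For each fixed $k\ge2$ the best exponent is thus $\log n$, up to a factor polynomial in $\log\log n$. For $k=1$ the problem is now known to be in polynomial time~\cite{OpenAI26,Comin26}. The universal trees behind the earlier quasi-polynomial algorithms have been superseded for one objective, but they turn out to be essentially optimal for two.

Our results have limits. The lower bound is conditional. The exponent of the algorithm is linear in $k$, and removing this dependence would give a quasi-polynomial algorithm for a well-known problem in proof complexity (Proposition~\ref{prop:resolution}). The algorithm does not certify that a vertex is losing, and we have not implemented it.

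\smallskip
\noindent\textbf{Illustrative Example.}
Consider the game in Fig.~\ref{fig:example}, where each vertex carries one priority for each of two objectives. \pz{} wins both by alternating between $b$ and $c$. The algorithm of~\cite{ANS23} misses this solution. For the first objective it commits to the highest even priority and demands the edge $(a,e)$ infinitely often. For the second it allows that edge only finitely often. The conflict is at $a$, which no play can avoid.

We postpone such commitments by attaching labels to vertices. One way to win the first objective is to give $b,a,c$ a low, a middle and a high rank, and to promise at $a$ that the rank will be lowered again and again. This asks only for the edge $(a,b)$. Exchanging $b$ and $c$ gives labels for the second objective, and the two promises at $a$ are compatible. Other labels describe the solution of the first objective through $e$. All labels are present at the start, and a conflict removes only the combination of labels at which it occurs. The vertex $a$ survives with the labels above.

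\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,v/.style={draw,circle,minimum size=6mm,inner sep=0pt}]
\node[v,label={below:$(1,1)$}] (a) at (0,0) {$a$};
\node[v,label={below:$(2,1)$}] (b) at (-2.2,0) {$b$};
\node[v,label={below:$(1,2)$}] (c) at (2.2,0) {$c$};
\node[v,label={right:$(4,3)$}] (e) at (0,1.4) {$e$};
\path[->] (a) edge[bend left=15] (b) (b) edge[bend left=15] (a)
          (a) edge[bend left=15] (c) (c) edge[bend left=15] (a)
          (a) edge[bend left=20] (e) (e) edge[bend left=20] (a);
\end{tikzpicture}
\caption{A game with two parity objectives. All vertices belong to \pz.}
\label{fig:example}
\end{figure}

\smallskip
\noindent\textbf{Related work.}
Templates have been extended to stochastic and concurrent games~\cite{PPH24,BCCKS26,ABC26}. Complete algorithms for generalized parity and Streett games~\cite{CHP07,HJP26} take exponential time in the worst case, and the partial solvers of~\cite{BPRT19} give up completeness for speed. To our knowledge, no subexponential algorithm has been given that solves every two-objective game with a winning template.

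Our upper bound combines known tools. Bernet et al.~\cite{BJW02} use counters to obtain a permissive strategy that contains all positional winning strategies of one parity game. Safraless and bounded synthesis~\cite{KV05,SF07} bound such counters by the size of the controller. After the algorithm of Calude et al.~\cite{CJKLS17}, succinct progress measures~\cite{JL17} and universal trees~\cite{CDFJLP19} reduced the number of counter values to quasi-polynomial. For pure strategies, our algorithm is a short step from this work: it takes a product of separating automata. That product is not complete for templates, which can be exponentially more succinct than pure strategies (Example~\ref{ex:memory}; see~\cite{CdAH04} for the general phenomenon). We therefore build live groups into the labels, following the rankings used for almost-sure winning~\cite{dAH00,CJH03}.

Our lower bound encodes literals by two priority functions, as in~\cite{CHP07}. Its overall plan comes from cryptographic lower bounds for proof search~\cite{KP98,BPR00}, including those that trade proof size for depth~\cite{BDGMP04} and those based on LWE~\cite{ACG24}. Beckmann et al.~\cite{BPT14} reduce parity games to the weak automatability of resolution, and they characterize that problem by a game under a positional promise. We are not aware of an earlier superpolynomial lower bound for generalized parity games under such a promise.

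\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
We write $[a;b]$ for the set of integers from $a$ to $b$. Logarithms have base two.

\smallskip
\noindent\textbf{Game Graphs.}
A \emph{game graph} $G=(V,E)$ is a finite directed graph whose vertices are split into the sets $V^0$ of \pz{} and $V^1$ of \po. We put $n=|V|$, $m=|E|$ and $E(v)=\{u\mid(v,u)\in E\}$. Every vertex has a successor. A \emph{play} is an infinite path.

\smallskip
\noindent\textbf{Objectives.}
A \emph{priority function} is a map $\prio\colon V\to[0;d]$, where we take $d=2h\ge2$ to be even. A play satisfies $\Parity(\prio)$ if the largest priority that it sees infinitely often is even. A \emph{generalized parity game} has the objective $\Phi=\bigwedge_{i=1}^k\Parity(\prio_i)$. A play is \emph{winning} if it satisfies $\Phi$, and this does not depend on any finite prefix.

\smallskip
\noindent\textbf{Games and Strategies.}
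A strategy of a player picks a successor for each finite path that ends in a vertex of that player. It is \emph{positional} if the choice depends only on the last vertex. It has \emph{memory $M$} if it is computed by a Mealy machine with $M$ states. A \pz{} strategy wins from $v$ if all its plays from $v$ are winning, and a \po{} strategy wins from $v$ if none of them is. Whenever \pz{} can win from $v$, she can do so with finite memory~\cite{BL69}.

\smallskip
\noindent\textbf{Strategy Templates.}
A \emph{template}~\cite{ANS23} consists of a set $S$ of \emph{unsafe} edges, a set $D$ of \emph{co-live} edges and a family $\mathcal H$ of edge sets called \emph{live groups}. Templates constrain \pz, so we let all these edges leave $V^0$. A play \emph{satisfies} the template if it avoids $S$, uses $D$ finitely often, and uses each $H\in\mathcal H$ infinitely often whenever it visits sources of $H$ infinitely often. A strategy \emph{follows} the template if all its plays satisfy it. The template is \emph{winning from $v$} if every strategy that follows it wins from $v$.

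Call an edge \emph{allowed} if it is outside $S\cup D$. The template is \emph{conflict-free} if every vertex has an allowed outgoing edge, and every source of a live group $H$ has an allowed outgoing edge in $H$. In that case \pz{} can follow it by rotating through the allowed edges at each of her vertices.

\smallskip
\noindent\textbf{Controllers.}
The following notion includes both templates and finite-memory strategies.

\begin{definition}\label{def:controller}
A \emph{controller} is a finite directed graph $(X,\delta)$ of states and transitions with a map $\pos\colon X\to V$ that sends transitions to edges. A state $x$ belongs to the owner of $\pos(x)$. Every \pz{} state has a successor. Every \po{} state $x$ has, for each $u\in E(\pos(x))$, a successor with position $u$.

An infinite path is \emph{fair} if, for every \pz{} state that it visits infinitely often, it takes each outgoing transition infinitely often. The controller is \emph{winning} if $\pos$ maps every fair path to a winning play. It \emph{covers} the vertices in $\pos(X)$, and its \emph{size} is $|X|$.
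\end{definition}

\begin{lemma}\label{lem:small}
If a conflict-free template is winning from $v$, then a winning controller of size at most $n$ covers $v$. If a strategy with memory $M$ wins from $v$, then a winning controller of size at most $nM$ covers $v$.
\end{lemma}

Fairness is what makes controllers as succinct as templates.

\begin{example}\label{ex:memory}
At a hub, \po{} picks one of $v_1,\dots,v_r$. At $v_i$, \pz{} picks $a_i$ or $b_i$, and the play returns to the hub. The two priorities are $(2i,2i-1)$ at $a_i$, $(2i-1,2i)$ at $b_i$, and $(0,0)$ elsewhere. \pz{} wins exactly when she keeps making both choices at the highest $v_i$ that recurs. The template in which each edge leaving some $v_i$ forms a live group is conflict-free and winning. Yet every winning strategy needs memory $2^r$ (Appendix~\ref{app:prelim}). Safety games are won positionally, so a safety game on the product of this graph with an automaton of quasi-polynomial size cannot yield a solution for large $r$.
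\end{example}

\section{Computation of Universal Strategy Templates}\label{sec:templates}

Fix a size bound $s\ge2$. Section~\ref{sec:ranks} introduces a set of labels that depends only on $s$ and $d$. Section~\ref{sec:single} uses these labels to define a template for one parity objective, and Section~\ref{sec:compose} composes such templates. The proofs are in Appendix~\ref{app:templates}.

\subsection{Ranks}\label{sec:ranks}

A \emph{rank} is a tuple $t=(t_{d-1},\dots,t_3,t_1)$ of $h$ rational numbers, indexed by the odd priorities. For $p\in[0;d]$, we write $t'\le_p t$ and $t'<_p t$ for the lexicographic comparison of the entries with index at least $p$. Note that $t'\le_p t$ implies $t'\le_{p'}t$ for $p'\ge p$, and that $t'<_p t$ implies $t'<_{p'}t$ for $p'\le p$.

Let $U_s$ be the set of ranks with entries in $(-1,1)$ whose denominators, in lowest terms, are powers of two with product at most $s$. This is the succinct tree coding of Jurdzi\'nski and Lazi\'c~\cite{JL17}, written with fractions.

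\begin{lemma}\label{lem:universal}
We have $|U_s|\le(d+2)^{\lfloor\log s\rfloor}$. For every set $T$ of at most $s$ ranks there is a map $f\colon T\to U_s$ such that $t'\le_p t\iff f(t')\le_p f(t)$ for all $t,t'\in T$ and $p\in[0;d]$.
\end{lemma}

\subsection{The Template of One Objective}\label{sec:single}

A \emph{label} is a pair $(t,j)$ of a rank $t\in U_s$ and a \emph{mode} $j\in\{\bot,1,3,\dots,d-1\}$. The set $\Lambda$ of labels has at most $(d+2)^{\lfloor\log s\rfloor+1}$ elements. In mode $\bot$, every move must make the progress that an ordinary progress measure asks for. In an odd mode $j$, \pz{} may raise the entries with index at most $j$, but she promises to make progress at index $j$ again and again.

\begin{definition}\label{def:steps}
Let $\prio$ be a priority function. A label $(t,j)$ is \emph{admissible} at $v$ if $j=\bot$, or if $v\in V^0$ and $j\ge\prio(v)$. For $(v,u)\in E$, a step from $v$ with label $(t,j)$ to $u$ with label $(t',j')$ is \emph{safe} if
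\[
\begin{cases}
t'\le_{\prio(v)}t & \text{when $j=\bot$ and $\prio(v)$ is even,}\\
t'<_{\prio(v)}t & \text{when $j=\bot$ and $\prio(v)$ is odd,}\\
t'\le_{j+1}t & \text{when $j\ne\bot$.}
\end{cases}
\]
The step is \emph{live} if $j\neq\bot$ and $t'<_j t$.
\end{definition}

The \emph{universal template} of $\prio$ permits only safe steps. At a labelled vertex with an odd mode, it makes the live steps a live group. No game has to be solved to write this template down, so it commits to no particular way of winning.

\begin{lemma}\label{lem:label}
Take a controller of size at most $s$ that is winning for $\Parity(\prio)$. Its states can be given admissible labels from $\Lambda$ such that every transition is safe and every state with a mode other than $\bot$ has a live transition.
\end{lemma}

The lemma labels a \emph{given} controller. We can therefore apply it to the same controller once for each objective, and the resulting labellings cannot conflict. This is why universal templates compose.

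\subsection{Composition}\label{sec:compose}

A \emph{lifted vertex} is a tuple $x=(v,\alpha_1,\dots,\alpha_k)$ in which each $\alpha_i\in\Lambda$ is admissible at $v$ for $\prio_i$. We put $\pos(x)=v$. There is a \emph{transition} from $x$ to $(u,\alpha'_1,\dots,\alpha'_k)$ if $(v,u)\in E$ and, for every $i$, the step from $(v,\alpha_i)$ to $(u,\alpha'_i)$ is safe for $\prio_i$. The \emph{groups} of $x$ are the following sets of transitions leaving $x$, which may be empty.
\begin{itemize}
\item If $v\in V^1$, there is one group for each $u\in E(v)$. It contains the transitions to lifted vertices with position $u$.
\item If $v\in V^0$, one group contains all transitions. For each $i$ such that $\alpha_i$ has a mode other than $\bot$, a further group contains the transitions whose $i$-th step is live.
\end{itemize}
An infinite path of transitions \emph{respects the groups} if, for every lifted vertex of \pz{} that it visits infinitely often, it uses each group of that vertex infinitely often. A set $X$ of lifted vertices is \emph{conflict-free} if every group of every $x\in X$ contains a transition into $X$. Algorithm~\ref{alg:compose} computes the largest such set.

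\begin{algorithm}[t]
\caption{$\Compose(G,(\prio_i)_{i\le k},s)$}\label{alg:compose}
\begin{algorithmic}[1]
\Require A game graph $G$, priority functions $\prio_1,\dots,\prio_k$, and a bound $s\ge2$
\Ensure The largest conflict-free set of lifted vertices
\State $X\gets$ the set of all lifted vertices
\While{some $x\in X$ has a group with no transition into $X$}
\State $X\gets X\setminus\{x\}$
\EndWhile
\State \Return $X$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:compose} runs in time $O(kdm|\Lambda|^{2k})\le m\cdot s^{O(k\log d)}$. Its output $X^*$ has the following properties.
\begin{enumerate}
\item[(i)] Every path in $X^*$ that respects the groups projects to a winning play. In particular, $X^*$ with the transitions between its members is a winning controller.
\item[(ii)] Every winning controller of size at most $s$ has a map into $X^*$ that preserves positions and transitions, and that sends fair paths to paths that respect the groups.
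\end{enumerate}
\end{theorem}

Part (i) is soundness. Part (ii) says that the composed template is complete and permissive for all small controllers at once. We record its two main consequences.

\begin{corollary}\label{cor:complete}
(a) In time $n^{O(k\log d)}$ one can compute a winning controller that covers every vertex from which some conflict-free template is winning.

(b) Let \pz{} win from $v$, and let $s^*$ be the least size of a winning controller that covers $v$. Without knowing $s^*$, one can compute a winning controller that covers $v$ in time $m\cdot(2s^*)^{O(k\log d)}$.
\end{corollary}

For (a), take $s=\max(n,2)$ and use Lemma~\ref{lem:small}. For (b), try $s=2,4,8,\dots$ until $v$ is covered.

\section{Extracting Strategies from Universal Templates}\label{sec:extract}

As with ordinary templates, a strategy is obtained by local rules.

\begin{proposition}\label{prop:extract}
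From the output $X^*$ of Algorithm~\ref{alg:compose} one can extract, in time linear in the size of the lifted graph and its groups, a strategy that wins from every vertex in $\pos(X^*)$.
\end{proposition}

For each group of each $x\in X^*$, select one transition into $X^*$. The strategy keeps a current lifted vertex, which initially is any member of $X^*$ with the right position. When \po{} moves to $u$, the strategy follows the selected transition in the group of $u$. At a lifted vertex of \pz, it serves the at most $k+1$ groups in turn on successive visits. The resulting path stays in $X^*$ and respects the groups, so it wins by Theorem~\ref{thm:main}(i). Between such visits, \pz{} may use any other transitions into $X^*$, for instance to optimize a secondary criterion.

\section{Applications of Universal Templates}\label{sec:applications}

We now revisit the two applications studied in~\cite{ANS23}. In both, the old solution is a valid starting point for the new one, and no completeness is lost. The proofs are in Appendix~\ref{app:applications}.

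\subsection{Incremental Synthesis}

Suppose the objectives arrive one at a time, with $s$ and $d$ fixed. Let $X^*_i$ be the output of Algorithm~\ref{alg:compose} for the first $i$ objectives.

\begin{proposition}\label{prop:incremental}
We have $X^*_{i+1}\subseteq X^*_i\times\Lambda$. Starting the loop of Algorithm~\ref{alg:compose} from the lifted vertices in $X^*_i\times\Lambda$ yields exactly $X^*_{i+1}$. All of $X^*_1,\dots,X^*_k$ are computed in total time $O(kdm|\Lambda|^{2k})$.
\end{proposition}

In particular, a combination of labels that has been discarded is never needed again, and the covered vertices do not depend on the order of arrival.

\subsection{Fault-Tolerant Strategy Adaptation}

A permanent actuator fault deletes an edge that leaves $V^0$. A vertex that loses all its edges is losing for \pz. The faults need not be known in advance.

\begin{proposition}\label{prop:faults}
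Under any sequence of permanent faults, the set $X^*$ of the current game graph can be maintained in total time $O(kdm|\Lambda|^{2k})$.
\end{proposition}

After a fault, the strategy of Proposition~\ref{prop:extract} continues from any surviving lifted vertex whose position is the current vertex. This happens finitely often, so the play is winning if such a lifted vertex always exists. If none exists, then no controller of size at most $s$ wins from the current vertex in the damaged graph.

\section{Lower Bounds}\label{sec:lower}

Call an algorithm \emph{positionally complete} if, given a generalized parity game and a vertex, it accepts whenever \pz{} has a positional winning strategy from that vertex and rejects whenever \po{} wins from it. On other inputs it may do anything, and it may be randomized with error at most $1/10$. A positional winning strategy is a conflict-free winning template in which all other \pz{} edges are unsafe. Any sound method that is complete for templates is therefore positionally complete. The proofs for this section are in Appendix~\ref{app:lower}.

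\smallskip
\noindent\textbf{Two Objectives.}
For $a\in\Z_q$, let $|a|$ be the distance from $a$ to $0$ modulo $q$. We use the following form of the LWE problem~\cite{Regev09}. The parameters are a dimension $\lambda$, a prime $q\le\lambda^{O(1)}$, the number $\mu=2(\lambda+1)\lceil\log q\rceil$ of samples, and a bound $B$ with $\mu B<\lfloor q/2\rfloor$. The matrix $A\in\Z_q^{\mu\times\lambda}$ is uniformly random. The task is to distinguish a uniformly random $\mathbf b\in\Z_q^\mu$ from $\mathbf b=A\mathbf s+\mathbf e$. Here $\mathbf s$ is uniform, and $\mathbf e$ is drawn from an error distribution that satisfies $\max_i|e_i|\le B$ with probability $1-o(1)$.

A standard choice is $q\approx\lambda^3$, $B=\lambda$ and discrete Gaussian errors of width $2\sqrt\lambda$. The attacks surveyed in~\cite{HKM18} take time $2^{\Theta(\lambda)}$ for such parameters. The \emph{exponential LWE assumption} states that, for some parameters as above, no algorithm with running time $2^{o(\lambda)}$ has constant advantage.

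\begin{theorem}\label{thm:lower}
Suppose that games with two parity objectives have a positionally complete algorithm with nondecreasing running time $T(n)$. Then LWE can be solved with constant advantage in time $T(L)+L$, where $L=2^{O(\sqrt\lambda\log^{3/2}\lambda)}$. In particular, the exponential LWE assumption rules out
\[T(n)=n^{o(\log n/(\log\log n)^3)}.\]
\end{theorem}

The reduction has two steps. A \emph{decision-tree refutation} of a CNF formula is a decision tree over its variables in which the answers on each branch falsify some clause. The first step turns shallow refutations into positional strategies. The game is built without knowing the tree: it has one vertex for every possible branch, and \pz{} fills in the tree by her choices.

\begin{lemma}\label{lem:game}
Let $\mathcal K$ be a set of nonempty clauses over $N$ variables, and let $\Delta\ge1$. In time polynomial in $2^\Delta$, $N$ and $|\mathcal K|$, one can construct a game with two parity objectives and an initial vertex with the following property. Every nonempty formula $\varphi\subseteq\mathcal K$ determines, in polynomial time, a set of \pz{} edges such that after these edges are deleted:
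\begin{enumerate}
\item[(a)] if $\varphi$ is satisfiable, then \po{} has a positional winning strategy;
\item[(b)] if $\varphi$ has a decision-tree refutation of depth at most $\Delta$, then \pz{} has a positional winning strategy.
\end{enumerate}
Instead of deleting edges, one can also encode $\varphi$ by changing only the second priority function.
\end{lemma}

The second step produces the formula. A satisfying assignment tabulates all linear forms on short blocks of the secret $\mathbf s$. If $\mathbf b$ is random, there is a $0/1$ vector $\mathbf w$ with $\mathbf wA=0$ and $|\langle\mathbf w,\mathbf b\rangle|$ large. A binary search over the partial sums of $\mathbf wA$ then finds an inconsistency in any table, reading only one entry per block in each round.

\begin{lemma}\label{lem:lwe}
Given $\lambda$ and $q$, one can construct a set $\mathcal K$ of nonempty clauses and a number $\Delta=O(\sqrt\lambda\log^{3/2}\lambda)$. Given also $A$, $\mathbf b$ and $B$, one can construct a nonempty formula $\varphi\subseteq\mathcal K$. Both constructions take time $2^{O(\sqrt\lambda\log^{3/2}\lambda)}$, and:
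\begin{enumerate}
\item[(a)] if $\mathbf b=A\mathbf s+\mathbf e$ with $\max_i|e_i|\le B$, then $\varphi$ is satisfiable;
\item[(b)] if some $\mathbf w\in\{0,1\}^\mu$ has $\mathbf wA=0$ and $|\langle\mathbf w,\mathbf b\rangle|>\mu B$, then $\varphi$ has a decision-tree refutation of depth at most $\Delta$.
\end{enumerate}
\end{lemma}

The game depends on the LWE instance only through the faults, or only through the second objective. The lower bound therefore survives any amount of offline work.

\begin{corollary}\label{cor:offline}
Assume that the exponential LWE assumption holds against Boolean circuits. Then two-objective games cannot be compiled, even in unbounded time, into circuits of size $n^{o(\log n/(\log\log n)^3)}$ that read a set of permanent faults and are positionally complete for the damaged game. The same holds for circuits that are compiled from the graph and the first objective, and that read the second objective.
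\end{corollary}

\smallskip
\noindent\textbf{Many Objectives.}
When $k$ is unbounded, positional strategies can express arbitrary resolution refutations.

\begin{proposition}\label{prop:resolution}
Let $\varphi$ be a nonempty set of nonempty clauses over $N$ variables, and let $r\ge1$. In time polynomial in $|\varphi|$, $N$ and $r$, one can construct a game with $2N$ parity objectives and priorities in $[0;2]$ with the following properties. If $\varphi$ is satisfiable, then \po{} wins. If $\varphi$ has a resolution refutation with at most $r$ clauses, then \pz{} has a positional winning strategy.
\end{proposition}

\begin{remark}
Distinguishing these two kinds of formulas is the weak automatability problem for resolution~\cite{AB04,BPT14}. We know of no quasi-polynomial algorithm for it, and a version of Theorem~\ref{thm:main} with an exponent polylogarithmic in $k$ would provide one. We leave open how the exponent must depend on $k$, and whether the factor $(\log\log n)^3$ in Theorem~\ref{thm:lower} can be removed.
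\end{remark}

\appendix

\section{Templates and Controllers}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:small}}

Take the vertices reachable from $v$ by allowed edges as states, and the allowed edges between them as transitions. This is a controller because the template is conflict-free and does not restrict \po.

Consider a fair path, and prepend a path from $v$ to obtain a fair path $\rho$ that starts at $v$. It avoids $S\cup D$. If it visits sources of a live group $H$ infinitely often, then it visits one such source infinitely often, and by fairness it takes an allowed edge of $H$ from there infinitely often. So $\rho$ satisfies the template.

Let \pz{} play along $\rho$ while the history is a prefix of $\rho$, and rotate through the allowed edges otherwise. This strategy follows the template and has $\rho$ as one of its plays. Hence $\rho$ is winning, and so is the original path.

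For a strategy with memory, take the reachable pairs of a vertex and a memory state. Every infinite path through these pairs projects to a suffix of a play of the strategy from $v$.\qed

\subsection{The Memory Bound in Example~\ref{ex:memory}}

Fix a finite-memory strategy that wins from the hub. Let $Q$ be the set of memory states that can occur at the hub. A choice $i\in[1;r]$ of \po{} maps each state of $Q$ to the state at the next visit to the hub. Call a nonempty subset of $Q$ \emph{$j$-closed} if it is closed under the choices $1,\dots,j$. We show by induction that every $j$-closed set has at least $2^j$ elements. This is clear for $j=0$.

Let $R$ be $j$-closed with $j\ge1$. Distinct minimal $(j-1)$-closed sets are disjoint, so it suffices to find two of them in $R$. Suppose there is only one, say $K$, and let $x\in K$. The choice $j$ leads from $x$ to some $y\in R$. The states reachable from $y$ by choices below $j$ form a $(j-1)$-closed subset of $R$, which must contain $K$. So \po{} can return from $y$ to $x$ by choices below $j$. He reaches $x$ and repeats this cycle forever. Then $v_j$ is the highest recurring vertex, and \pz{} eventually always makes the same choice there. She loses, a contradiction.\qed

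\section{Universal Strategy Templates}\label{app:templates}

\subsection{Proof of Lemma~\ref{lem:universal}}

Put $l=\lfloor\log s\rfloor$. For each $e\ge0$, exactly $2^e$ numbers in $(-1,1)$ have denominator $2^e$. There are $\binom{l+h}{h}\le(h+1)^l$ vectors of $h$ exponents with sum at most $l$, and each accounts for at most $2^l$ ranks. Hence $|U_s|\le(2h+2)^l$.

For the second claim, we show by induction on the length of the tuples that a nonempty $T$ has such a map in which the denominators of each image multiply to at most $|T|$. Split $T$ into classes $T_1,\dots,T_r$ by increasing first entry. Cut $(-1,1)$ into consecutive open intervals of lengths $2|T_i|/|T|$.

For the class $T_i$, let $e\ge0$ be least with $2^e>|T|/(2|T_i|)$. Then $2^e\le|T|/|T_i|$. The $i$-th interval is longer than $2^{-e}$, so it contains a multiple of $2^{-e}$. Use this number as the first entry for all of $T_i$, and obtain the other entries by induction within $T_i$. All comparisons of prefixes are preserved, and the denominators multiply to at most $(|T|/|T_i|)\cdot|T_i|=|T|$.\qed

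\subsection{Proof of Lemma~\ref{lem:label}}

Let $(X,\delta)$ be the controller. The priority of a state is that of its position. An \emph{end component} is a set $K\subseteq X$ that induces a strongly connected graph with at least one transition, and that contains all successors of its \pz{} states. A path that keeps traversing all transitions inside $K$ is fair. Hence the largest priority in every end component is even.

We assign integer ranks $t(x)$ by a recursive procedure. A call $(R,j)$, with $R\subseteq X$ and $j$ odd, assigns the modes of the states in $R$ and their entries with index at most $j$. It assumes the following.
\begin{enumerate}
\item[(1)] All priorities in $R$ are at most $j+1$.
\item[(2)] The states in $R$ agree on the entries with index above $j$.
\item[(3)] If $x\in R$ has a successor $y\notin R$, then $x$ belongs to \po{} and $t(y)<_{j+1}t(x)$.
\end{enumerate}
The first call is $(X,d-1)$, where these conditions hold trivially.

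The call removes \emph{blocks} from $R$ one after another, and gives them the entries $t_j=0,1,2,\dots$ in this order. Let $Y$ be the set of states not yet removed. By (2) and (3), every successor $y\notin Y$ of a state $x$ in the next block satisfies
\begin{equation}\label{eq:progress}
t(y)<_j t(x).
\end{equation}
The next block is chosen by the first case that applies. In the first three cases the block is a single state, and its entries with index below $j$ are set to $0$.

\smallskip
\noindent\emph{Case 1: some $x\in Y$ has priority $j+1$.} Take the block $\{x\}$ with mode $\bot$. By (2) and (3), every successor $y$ has $t(y)\le_{j+1}t(x)$, so all transitions from $x$ are safe. In the remaining cases, all priorities in $Y$ are at most $j$.

\smallskip
\noindent\emph{Case 2: some \pz{} state $x\in Y$ has a successor outside $Y$.} Take the block $\{x\}$ with mode $j$, which is admissible. By (3) all successors of $x$ lie in $R$, so by (2) all its transitions are safe. By \eqref{eq:progress}, a transition that leaves $Y$ is live.

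\smallskip
\noindent Otherwise, let $K$ be a bottom strongly connected component of the graph induced by $Y$.

\smallskip
\noindent\emph{Case 3: $K$ is a single state $x$ without a self-loop.} Take the block $\{x\}$ with mode $\bot$. Every successor $y$ lies outside $Y$. By \eqref{eq:progress} we have $t(y)<_p t(x)$ for all $p\le j$, so all transitions from $x$ are safe.

\smallskip
\noindent\emph{Case 4: $K$ contains a transition.} Take the block $K$. Since Case~2 does not apply, all successors of \pz{} states of $K$ lie in $Y$, and hence in $K$. So $K$ is an end component, and its priorities are at most $j-1$. Every transition that leaves $K$ also leaves $Y$, and so satisfies \eqref{eq:progress}.

If $j\ge3$, conditions (1)--(3) therefore hold for $(K,j-2)$, and we make this call. Here we use that $<_j$ and $<_{j-1}$ are the same relation. If $j=1$, all states in $K$ have priority $0$ and the same rank. We give them mode $\bot$, and all their transitions are safe.

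\smallskip
The procedure labels every state and uses at most $|X|\le s$ different ranks. By Lemma~\ref{lem:universal}, we can move them into $U_s$ without changing any comparison.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\emph{The algorithm and its running time.}
By induction on the deletions, every conflict-free set stays contained in $X$. When the loop stops, $X$ is itself conflict-free. So $X^*$ is the largest conflict-free set.

There are at most $m|\Lambda|^{2k}$ candidates for transitions. Each is classified by $O(kd)$ comparisons of entries and lies in at most $k+1$ groups. For each group we count its transitions into the current set $X$. When a lifted vertex is deleted, we update the counters of its incoming transitions and queue the owners of the counters that reach zero. Each transition is processed once. The total time is $O(kdm|\Lambda|^{2k})$, and $|\Lambda|\le(d+2)^{\lfloor\log s\rfloor+1}$ gives the stated bound.

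\smallskip
\noindent\emph{Part (i).}
Take a path that respects the groups. Let $I$ be the graph formed by the lifted vertices and transitions that it uses infinitely often. This graph is strongly connected. Suppose that for some $i$ the largest $\prio_i$-priority $p$ in $I$ is odd. Ranks, modes and priorities below refer to this $i$.

The \emph{level} of a lifted vertex is its mode if that is not $\bot$, and its priority otherwise. Let $j$ be the largest level in $I$. A lifted vertex of priority $p$ has level at least $p$, by admissibility. Every even level is a priority and hence below $p$. So $j$ is odd. We make two observations.
\begin{itemize}
\item If $x\in I$ has level below $j$, then every transition from $x$ to $y$ satisfies $t(y)\le_j t(x)$. Indeed, safety gives $t(y)\le_{p'}t(x)$ for some $p'\le j$.
\item If $x\in I$ has level $j$, then some transition of $I$ from $x$ to $y$ satisfies $t(y)<_j t(x)$. In mode $\bot$ this holds for all transitions. In mode $j$ it holds because the path uses the live transitions of $x$ infinitely often.
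\end{itemize}
Let $I_0$ be the set of members of $I$ whose rank is least with respect to $\le_j$. By the second observation, $I_0$ contains no member of level $j$. By the first, $I_0$ is then closed under the transitions of $I$. Strong connectivity forces $I_0$ to be all of $I$, although $I$ has a member of level $j$. This contradiction shows that the play satisfies every objective.

Since $X^*$ is conflict-free, it forms a controller, and every fair path of this controller respects the groups. So the controller is winning.

\smallskip
\noindent\emph{Part (ii).}
Take a winning controller of size at most $s$. For each $i$, Lemma~\ref{lem:label} gives labels $\alpha_i(x)$ for $\prio_i$. Put
\[\eta(x)=(\pos(x),\alpha_1(x),\dots,\alpha_k(x)).\]
Every transition of the controller is safe for all $i$, so $\eta$ maps it to a transition. Moreover, every group of $\eta(x)$ contains the image of a transition from $x$. For the groups of live transitions this follows from Lemma~\ref{lem:label}, and for the others from Definition~\ref{def:controller}. The image of $\eta$ is therefore conflict-free, and hence contained in $X^*$.

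Suppose the image of a fair path visits a lifted vertex of \pz{} infinitely often. Then the path visits some preimage $x$ of it infinitely often, and takes every transition from $x$ infinitely often. So the image uses every group of $\eta(x)$ infinitely often.\qed

\section{Applications of Universal Templates}\label{app:applications}

\subsection{Proof of Proposition~\ref{prop:incremental}}

Dropping the last label maps transitions to transitions, and preserves which of the first $i$ steps are live. So it maps $X^*_{i+1}$ to a conflict-free set for the first $i$ objectives, which must lie in $X^*_i$. The loop of Algorithm~\ref{alg:compose} returns the largest conflict-free subset of its initial set, and this set contains $X^*_{i+1}$. The time bounds $O(idm|\Lambda|^{2i})$ for $i\le k$ sum to $O(kdm|\Lambda|^{2k})$, since $|\Lambda|\ge2$.\qed

\subsection{Proof of Proposition~\ref{prop:faults}}

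Deleting a \pz{} edge removes transitions from groups, but it removes no group. A set that is conflict-free after the fault was therefore conflict-free before it. So it suffices to delete the affected transitions, update the counters from the proof of Theorem~\ref{thm:main}, and resume the loop. Over the whole sequence of faults, each transition is discounted at most once.\qed

\section{Lower Bounds}\label{app:lower}

We write a literal as $z=c$, where $z$ is a variable and $c\in\{0,1\}$.

\subsection{Proof of Lemma~\ref{lem:game}}

\noindent\emph{The game.}
Let the variables be $z_1,\dots,z_N$. For each $\sigma\in\{0,1\}^\Delta$ there are the following vertices.
\begin{itemize}
\item At $\sigma$, \pz{} picks a clause $C\in\mathcal K$ and moves to $(\sigma,C)$.
\item At $(\sigma,C)$, \po{} picks a literal $z_r=c$ of $C$ and moves to $(\sigma,r,c)$.
\item At $(\sigma,r,c)$, \pz{} picks $\ell\in[1;\Delta]$ and moves to $(\sigma,r,c,\ell)$.
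\item The vertex $(\sigma,r,c,\ell)$ has a single successor, which is $\sigma$ with bit $\ell$ flipped.
\end{itemize}
The initial vertex is $0^\Delta$. For a formula $\varphi$, we delete the edges into the vertices $(\sigma,C)$ with $C\notin\varphi$.

The \emph{weight} of a pair $(\ell,r)$ is $\omega=(\Delta-\ell)N+r$. Different pairs have different weights, and a smaller $\ell$ gives a larger weight. The vertex $(\sigma,r,c,\ell)$ has priorities
\[\prio_1=2\omega-c,\qquad\prio_2=2\omega-(1-c).\]
All other vertices have both priorities $0$.

Every play makes infinitely many rounds. Consider the heaviest pair $(\ell,r)$ that occurs infinitely often. If it occurs infinitely often with both values of $c$, then $2\omega$ is the largest recurring priority for both objectives. Otherwise, $2\omega-1$ is the largest recurring priority for one of them. So a play is winning exactly when its heaviest recurring pair recurs with both values.

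\smallskip
\noindent\emph{Part (a).}
Fix a satisfying assignment. \po{} always picks a literal that is true under it. Each variable then occurs with only one value, so he wins.

\smallskip
\noindent\emph{Part (b).}
We may assume that no branch of the tree queries a variable twice. Extend the tree to a complete binary tree of depth $\Delta$ by adding nodes that query nothing. Its leaves are the strings $\sigma$, and the $\ell$-th node on the branch to $\sigma$ depends only on $\sigma_1\dots\sigma_{\ell-1}$. Each leaf $\sigma$ has a falsified clause $C_\sigma\in\varphi$. For every literal $z_r=c$ of $C_\sigma$, there is thus an index $\ell$ such that the $\ell$-th node queries $z_r$ and $\sigma_\ell=1-c$.

At $\sigma$, \pz{} picks $C_\sigma$. At $(\sigma,r,c)$, for a literal of $C_\sigma$, she picks this index $\ell$. Her other choices are never reached. The strategy is positional, and each round changes the chosen bit from $1-c$ to $c$.

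In a play of this strategy, let $\ell$ be the least index chosen infinitely often. The bits $\sigma_1\dots\sigma_{\ell-1}$ are eventually constant. From then on, the index $\ell$ is always chosen with the same variable $z_r$, so $(\ell,r)$ is the heaviest recurring pair. Bit $\ell$ changes only in these rounds, so their values $c$ alternate. Hence the play is winning.

\smallskip
\noindent\emph{Encoding $\varphi$ in the second objective.}
Keep all edges, and set $\prio_2(\sigma,C)=2N\Delta+1$ for $C\notin\varphi$. Part (b) is unaffected. In part (a), \po{} picks any literal of a clause outside $\varphi$. A play that uses such clauses infinitely often violates the second objective. To every other play the previous argument applies after a finite prefix.\qed

\subsection{Proof of Lemma~\ref{lem:lwe}}

\noindent\emph{The formula.}
Put $\kappa=\lceil\sqrt{\lambda\log\lambda}\,\rceil$, $g=\lceil\lambda/\kappa\rceil$ and $\beta=\lceil\log q\rceil$. Pad vectors of length $\lambda$ with zeros, and split them into $g$ blocks of length $\kappa$. We write $\mathbf u[J]\in\Z_q^\kappa$ for the $J$-th block of $\mathbf u$, and $\mathbf a_i$ for the $i$-th row of $A$.

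A \emph{register} consists of $\beta$ Boolean variables, and its value is the number that they encode, taken modulo $q$. We use registers $Y_{J,u}$ for $J\in[1;g]$ and $u\in\Z_q^\kappa$, and registers $Z_{i,J}$ for $i\in[1;\mu]$ and $J\in[0;g]$. They are subject to the following constraints over $\Z_q$, for all $J\in[1;g]$, $u,u'\in\Z_q^\kappa$ and $i\in[1;\mu]$:
\begin{gather}
Y_{J,u+u'}=Y_{J,u}+Y_{J,u'},\label{eq:linear}\\
Z_{i,0}=0,\qquad Z_{i,J}=Z_{i,J-1}+Y_{J,\mathbf a_i[J]},\qquad|b_i-Z_{i,g}|\le B.\label{eq:rows}
\end{gather}
Each constraint involves at most three registers. For each assignment to their bits that violates the constraint, $\varphi$ contains the clause that forbids exactly this assignment.

Let $\mathcal K$ consist of all clauses that forbid one assignment to the bits of one, two or three registers. It depends only on $\lambda$ and $q$. There are $gq^\kappa+\mu(g+1)$ registers, so the number of variables, the size of $\mathcal K$ and the construction time are all
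\[2^{O(\kappa\log\lambda)}=2^{O(\sqrt\lambda\log^{3/2}\lambda)}.\]

\smallskip
\noindent\emph{Part (a).}
Set $Y_{J,u}=\langle u,\mathbf s[J]\rangle$, and let the $Z_{i,J}$ be the partial sums prescribed by \eqref{eq:rows}. Then \eqref{eq:linear} holds, and $b_i-Z_{i,g}=b_i-\langle\mathbf a_i,\mathbf s\rangle=e_i$.

\smallskip
\noindent\emph{Part (b).}
For $i\in[0;\mu]$, put
\[\mathbf u_i=\sum_{i'\le i}w_{i'}\mathbf a_{i'},\qquad\tau_i=\sum_{i'\le i}w_{i'}b_{i'}.\]
Then $\mathbf u_0=\mathbf u_\mu=0$. Given an assignment, put $Y(\mathbf u)=\sum_{J=1}^gY_{J,\mathbf u[J]}$. Call $i$ \emph{good} if $|\tau_i-Y(\mathbf u_i)|\le iB$. Whether $i$ is good can be decided by reading $g$ registers.

The decision tree first reads all $Y_{J,0}$. If one of them is nonzero, then \eqref{eq:linear} fails for $u=u'=0$, and the tree stops. Otherwise $Y(0)=0$. Then $0$ is good, and $\mu$ is not good because $|\tau_\mu|>\mu B$.

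A binary search with at most $\lceil\log\mu\rceil$ rounds now finds an $i$ such that $i-1$ is good and $i$ is not. By then, the registers occurring in $Y(\mathbf u_{i-1})$ and $Y(\mathbf u_i)$ have been read. We must have $w_i=1$, since otherwise $\mathbf u_i=\mathbf u_{i-1}$ and $\tau_i=\tau_{i-1}$, and $i$ would be good.

Finally, the tree reads all $Y_{J,\mathbf a_i[J]}$ and $Z_{i,0},\dots,Z_{i,g}$. Suppose that no constraint on the registers read so far is violated. By \eqref{eq:linear} we get $Y(\mathbf u_i)=Y(\mathbf u_{i-1})+Y(\mathbf a_i)$, and by \eqref{eq:rows} we get $|b_i-Y(\mathbf a_i)|\le B$. Therefore
\[|\tau_i-Y(\mathbf u_i)|\le|\tau_{i-1}-Y(\mathbf u_{i-1})|+|b_i-Y(\mathbf a_i)|\le iB,\]
which contradicts the choice of $i$. So every branch falsifies a clause of $\varphi$.

Each branch reads at most $g(\lceil\log\mu\rceil+4)$ registers. We can thus take
\[\Delta=\beta g(\lceil\log\mu\rceil+4)=O(\sqrt\lambda\log^{3/2}\lambda).\]
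This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:offline}}

Given $(A,\mathbf b)$, apply Lemma~\ref{lem:lwe} and then Lemma~\ref{lem:game}. This takes time $L=2^{O(\sqrt\lambda\log^{3/2}\lambda)}$ and yields a game with at most $L$ vertices. Run the positionally complete algorithm on it.

If $\mathbf b=A\mathbf s+\mathbf e$, then with probability $1-o(1)$ the formula is satisfiable and \po{} wins.

Now let $\mathbf b$ be uniform. For every nonzero $\mathbf w\in\{0,1\}^\mu$, the pair $(\mathbf wA,\langle\mathbf w,\mathbf b\rangle)$ is uniform in $\Z_q^{\lambda+1}$. Two distinct nonzero $0/1$ vectors are linearly independent over the field $\Z_q$, so these pairs are pairwise independent. Count the vectors $\mathbf w$ whose pair equals $(0,\lfloor q/2\rfloor)$. This count has mean $(2^\mu-1)/q^{\lambda+1}$, and its variance is at most its mean. By Chebyshev's inequality, it is zero with probability at most $q^{\lambda+1}/(2^\mu-1)=o(1)$. Since $\lfloor q/2\rfloor>\mu B$, Lemma~\ref{lem:lwe}(b) applies with probability $1-o(1)$, and then \pz{} has a positional winning strategy.

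The algorithm therefore distinguishes the two distributions with advantage $4/5-o(1)$. If $T(n)=n^{o(\log n/(\log\log n)^3)}$, then
\[\log T(L)=o\!\left(\frac{\log^2L}{(\log\log L)^3}\right)=o\!\left(\frac{\lambda\log^3\lambda}{\log^3\lambda}\right)=o(\lambda).\]
This proves the theorem.

For the corollary, observe that the fault-free game depends only on $\lambda$ and $q$. The same is true of the graph and the first objective in the last variant of Lemma~\ref{lem:game}. One compiled circuit thus serves all instances with these parameters. Its input is computed from $(A,\mathbf b)$ by a circuit of size $L^{O(1)}$. Together they form an LWE distinguisher of size $2^{o(\lambda)}$.\qed

\subsection{Proof of Proposition~\ref{prop:resolution}}

The game has \emph{slots} $1,\dots,r$, which belong to \pz, and it starts in slot $1$. In slot $i$ she has two kinds of moves.
\begin{itemize}
\item If $i<r$, she may move to $(i,z)$ for a variable $z$. \po{} \emph{answers} by moving to $(i,z,c)$ with $c\in\{0,1\}$. She then moves to any slot $i'>i$.
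\item She may move to $(i,C)$ for a clause $C\in\varphi$. \po{} picks a literal $z=c$ of $C$ and moves to a vertex $[z=c]$. The play then returns to slot $1$, which ends a round.
\end{itemize}
Each literal $z=c$ has one objective. It gives priority $1$ to $[z=c]$, priority $2$ to all vertices $(i,z,1-c)$, and priority $0$ to the rest. Slots increase within a round, so every play has infinitely many rounds.

If $\varphi$ is satisfiable, \po{} answers according to a satisfying assignment and picks only true literals. Some vertex $[z=c]$ recurs, while no vertex $(i,z,1-c)$ is ever visited. The objective of this literal fails.

Now take a resolution refutation with at most $r$ clauses. Number them $C_1,C_2,\dots$ so that $C_1$ is empty and premises come after their conclusions. In slot $i$, \pz{} moves to $(i,C_i)$ if $C_i\in\varphi$. Otherwise she moves to $(i,z)$, where $z$ is the variable resolved to obtain $C_i$. After the answer $c$, she moves to the slot of the premise that contains $z=1-c$. This strategy is positional.

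By induction along a round, whenever the play is in slot $i$ and $z=c$ is a literal of $C_i$, the value $1-c$ has been answered for $z$ earlier in that round. So every visit to $[z=c]$ is preceded, in the same round, by priority $2$ for the objective of that literal. All objectives hold.\qed

\end{document}
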